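\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathbb A}
\newcommand{\M}{\mathcal M}
\newcommand{\LL}{\mathcal L}
\newcommand{\eps}{\varepsilon}
\newcommand{\Int}{\operatorname{int}}

\begin{document}
\title{A short proof of the universality theorems\\ for planar linkages}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We give a short proof of the theorems of Kapovich and Millson on
the realization of polynomial maps, compact real algebraic sets and compact
manifolds by planar linkages. One grid of bars performs all linear operations
at once, and the whole moduli space is parametrized by explicit formulas.
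\end{abstract}

\section{Introduction}

A {\em linkage} $\LL$ is a finite graph without loops in which every edge
$[vw]$ has a length $\ell[vw]>0$. A {\em realization} of $\LL$ places each
vertex $v$ at a point $\phi(v)$ of the plane $\C$, so that
$|\phi(v)-\phi(w)|=\ell[vw]$ for all edges. We consider two spaces of
realizations.

\begin{itemize}
\item A {\em based} linkage has a distinguished edge $[v_1v_2]$, which for us
will have length $1$. Its {\em moduli space} $\M(\LL)$ consists of the
realizations with $\phi(v_1)=0$ and $\phi(v_2)=1$.
\item More generally, a {\em marked} linkage has some vertices pinned at a list
$Z$ of points. The realizations which respect the pins form the space
$C(\LL,Z)$.
\end{itemize}

Let $\A$ be $\C$ or the real axis $\R\subset\C$. Given {\em input} vertices
$P_1,\dots,P_m$ and {\em output} vertices $Q_1,\dots,Q_n$, put
$$
p(\phi)=(\phi(P_1),\dots,\phi(P_m)),\qquad
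q(\phi)=(\phi(Q_1),\dots,\phi(Q_n)).
$$
The linkage is {\em functional} for $f:\A^m\to\A^n$ if $q=f\circ p$ and $p$ is
a regular branched covering of a bounded domain in $\A^m$. Precise definitions
are in \S\ref{defs}. Our aim is a simpler proof of the main theorem of Kapovich
and Millson \cite{KM}, whose lettering of the results we keep.

\bigskip
\noindent{\bf Theorem A.} {\em For every polynomial map $f:\A^m\to\A^n$ with
real coefficients and every ball $B\subset\A^m$, some based linkage is
functional for $f$, has $B$ in the interior of the image of $p$, and makes $p$
an analytically trivial covering over $B$. If $f$ has complex coefficients,
there is a marked linkage with these properties.}

\bigskip
Attaching the outputs to the vertex $v_1$ gives the universality theorems.

\bigskip
\noindent{\bf Theorem B.} {\em For every compact real algebraic set
$S\subset\R^m$, the moduli space of some based linkage is Nash isomorphic to a
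finite disjoint union of copies of $S$.}

\bigskip
\noindent{\bf Corollary C.} {\em For every smooth compact manifold $M$ without
boundary, the moduli space of some based linkage is diffeomorphic to a finite
disjoint union of copies of $M$.}

\bigskip
Theorems B$'$ and E of \cite{KM}, on bounded parts of complex algebraic sets and
of plane curves, follow in the same way (Theorem \ref{draw}). We do not discuss
their Theorem D, which concerns linkages in $\R\mathbb P^2$ and $\R^3$.

The subject goes back to Kempe \cite{Kempe}; see \S\ref{hist} for other proofs
and for the sources of our ingredients. The simplest earlier proof of the
covering statement that we know is King's version \cite{King} of the argument in
\cite{KM}. Both papers build separate mechanisms for translation, scaling,
averaging, inversion, and straight-line motion or conjugation. Each mechanism
has its own domain and its own singular positions, which must be determined.
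The mechanisms are then composed by general theorems on fiber products, and
their domains are shifted and enlarged until they fit together.

Three observations remove most of this work.

\begin{enumerate}
\item The realizations of a grid of bars in any number of directions are exactly
the maps $a\mapsto\sum a_\alpha u_\alpha$, where the vectors $u_\alpha$ have
given lengths (Lemma \ref{grid}). Any real linear combination that we need is
therefore already the position of a vertex. Linear operations cost no
restriction of the domain and no new sheets, and we need no translator,
pantograph or adder.
\item Complex conjugation, like squaring, takes three inversions in the unit
circle (Lemma \ref{alg}). An input is made real by identifying it with its
conjugate, so we need no straight-line mechanism.
\item Since scaling is free, all numbers to be inverted can be kept close to
$1$. The choice of one small parameter replaces the computation and the
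expansion of domains.
\end{enumerate}

We can thus write down the whole linkage at once and list its realizations by a
single induction (\S\ref{complex}). No result of \cite{KM} is used. The only
substantial theorem that we quote is that of Nash and Tognoli, and as in
\cite{KM} it enters only in Corollary C.

\begin{rem}
It is the proof that is small, not the linkage. The number of vertices of our
grid is exponential in the number of inversions.
\end{rem}

\tableofcontents

\section{Coverings and functional linkages}
\label{defs}

The spaces $\M(\LL)$ and $C(\LL,Z)$ are real algebraic sets. A {\em Nash map}
is a real-analytic map with semialgebraic graph. The Nash maps below are all
restrictions of Nash maps defined on open subsets of Euclidean spaces.

\begin{defn}
Let $p$ be a polynomial map on a real algebraic set $C$, and let $G$ be a finite
group of polynomial automorphisms of $C$ whose orbits are the fibers of $p$.

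(1) The map $p$ is a {\bf regular branched covering} of $p(C)$ if
$C/G\to p(C)$ is a homeomorphism and $G$ acts freely on a dense open subset
of $C$.

(2) It is an {\bf analytically trivial polynomial covering} over $Y\subset p(C)$
if $p^{-1}(Y)$ is a disjoint union of open subsets, permuted simply transitively
by $G$, each of which is mapped bijectively onto $Y$ with analytic inverse.
\end{defn}

\begin{defn}
A based or marked linkage is {\bf functional} for $f$ if $q=f\circ p$ on the
whole of $\M(\LL)$, respectively $C(\LL,Z)$, and $p$ is a regular branched
covering of a bounded subset of $\A^m$ with nonempty interior.
\end{defn}

The 1998 version of \cite{KM} also asks that $G$ and $p$ be compatible with a
scheme structure. Our linkages meet this requirement too; we check it separately
in \S\ref{schemes}.

We shall sometimes {\em glue} pairs of vertices $v,w$. This will be done only
when some realization satisfies all the corresponding equations
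$\phi(v)=\phi(w)$. Then no loop is created, and edges which become parallel have
equal lengths and can be merged. The realizations of the glued linkage are
exactly the old realizations satisfying these equations.

\section{Some algebra of inversions}

Write $s^*=1/\bar s$ for the inversion in the unit circle. Let $D\subset\C^m$ be
compact.

\begin{defn}
A {\bf program} on $D$ with parameter $\eps>0$ is a list of functions
$y_0,\dots,y_N:D\to\C$ of the form
$$
y_0=1,\qquad y_j=1+\eps z_j\quad(1\le j\le m),\qquad
y_k=\tfrac12(s_k+s_k^*)\quad(m<k\le N),
$$
where $s_k$ is a real linear combination of $y_0,\dots,y_{k-1}$ with no zeros on
$D$. The program {\bf computes} the real linear combinations of $y_0,\dots,y_N$.
\end{defn}

Each $y_k$ is continuous on $D$ and Nash on its interior.

\begin{lem}
\label{alg}
Let $f_1,\dots,f_n$ be polynomials in $z_1,\bar z_1,\dots,z_m,\bar z_m$ with real
coefficients. There is an $N$ such that, for every $\delta>0$, some program
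$y_0,\dots,y_N$ computes all the $f_i$ and satisfies $|y_k-1|<\delta$ on $D$ for
all $k$.
\end{lem}

\begin{proof}
The list $y_0,\dots,y_m$ computes $1,z_1,\dots,z_m$. If a program computes a
function $s$ without zeros, then after appending $\frac12(s+s^*)$ it computes
$s^*$. If it computes $h$, three such steps, applied to $s,t,w$, give $h^2$:
$$
s=1+\eps h,\quad t=1-\eps h,\quad
w=\frac{s^*+t^*}2=\frac1{1-\eps^2\bar h^2},\quad w^*=1-\eps^2h^2 .
$$
Three steps also give $\bar h$:
$$
s=1+\eps h,\quad t=2-s^*=\frac{1+2\eps\bar h}{1+\eps\bar h},\quad
w=2t^*-1=\frac1{1+2\eps h},\quad w^*=1+2\eps\bar h .
$$
Since $4gh=(g+h)^2-(g-h)^2$, the $f_i$ are obtained from $1,z_1,\dots,z_m$ by a
finite sequence of squarings, conjugations and real linear combinations. Fix
such a sequence. This fixes $N$ and the intermediate polynomials $h$,
independently of $\eps$. As $\eps\to0$, all the functions $s,t,w$ tend to $1$
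uniformly on $D$. So they have no zeros for small $\eps$, and the $y_k$ tend
uniformly to $1$.
\end{proof}

For example, if $m=1$, the choices $s_2=y_1$, $s_3=2-y_1$, $s_4=y_2+y_3-1$ give
$z^2=(y_2+y_3-2y_4)/\eps^2$.

\section{Elementary linkages}

\subsection{The grid}

Take a finite set $I$ of {\em directions}, numbers $r_\alpha>0$ for
$\alpha\in I$, and a finite set $X\subset\R$ containing $0,1,2$. The {\em grid}
is the linkage with vertex set $X^I$ in which any two vertices $a,b$ that differ
in exactly one coordinate $\alpha$ are joined by an edge of length
$r_\alpha|a_\alpha-b_\alpha|$. A {\em line} of the grid is obtained by fixing
all coordinates but one.

\begin{lem}
\label{grid}
The realizations of the grid with $\phi(0)=0$ are exactly the maps
$$
\phi(a)=\sum_{\alpha\in I}a_\alpha u_\alpha,\qquad
u_\alpha\in\C,\quad |u_\alpha|=r_\alpha .
$$
\end{lem}

\begin{proof}
These maps are clearly realizations. Conversely, let $\phi$ be a realization.
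The images of any three vertices on a line give equality in the triangle
inequality, so $\phi$ is an affine function of each coordinate separately. Its
slope in the direction $\alpha$ is
$$
\partial_\alpha\phi(a)=\phi(a|_{a_\alpha=1})-\phi(a|_{a_\alpha=0}).
$$
This slope is again affine in each coordinate, and its modulus is always
$r_\alpha$. An affine map $\R\to\C$ which sends three points into a circle is
constant. Hence $\partial_\alpha\phi$ is a constant $u_\alpha$, and the formula
follows.
\end{proof}

\subsection{The elbow}

An {\em elbow of length $\rho$} between two vertices is a new vertex joined to
both by edges of length $\rho$. If the two vertices are at $a$ and $b$, the
positions available to it form the set
$$
E_\rho(a,b)=\{w\in\C:\ |w-a|=|w-b|=\rho\}.
$$
This set is empty if $|a-b|>2\rho$. If $0<|a-b|\le2\rho$, it consists of the
points
\begin{equation}
\label{elbow}
\frac{a+b}2\pm i\,(b-a)\sqrt{\frac{\rho^2}{|b-a|^2}-\frac14}\ ,
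\end{equation}
which are exchanged by $w\mapsto a+b-w$. If $0<|a-b|<2\rho$, these two points
are distinct, lie off the line through $a$ and $b$, and are Nash functions of
$(a,b)$.

\subsection{The inversor}

In a grid, the rhombus of Peaucellier's inversor is already present. What
remains of that mechanism is two bars.

\begin{lem}
\label{inv}
Let $s\neq0$ and $r>1$, and let $u^+\ne u^-$ be points of modulus $r$. Then
$$
|u^+-s|=|u^--s|=\sqrt{r^2-1}\quad\Longleftrightarrow\quad u^++u^-=s+s^* .
$$
\end{lem}

\begin{proof}
We have $s+s^*=\kappa s$ with $\kappa=1+|s|^{-2}$. For $|u|=r$,
$$
|u-\kappa s|^2-r^2=\kappa\bigl(|s|^2+1-2\operatorname{Re}(\bar su)\bigr)
=\kappa\bigl(|u-s|^2-(r^2-1)\bigr).
$$
So the condition on the left says that $u^\pm\in E_r(0,\kappa s)$. By
(\ref{elbow}), two distinct points of this set have sum $\kappa s$. Conversely,
if $u^++u^-=\kappa s$, then $|u^\pm-\kappa s|=|u^\mp|=r$.
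\end{proof}

\section{Realization of polynomial maps}
\label{complex}

Fix $c>1$ and consider the lens
$$
\Lambda=\{z\in\C:\ |z-2c|\le3c,\ |z+2c|\le3c\}.
$$
It is compact and convex, its interior contains the disk $|z|<c$, it meets $\R$
in $[-c,c]$, and it does not contain $\pm2c$. Put $D=\Lambda^m$.

\begin{thm}
\label{main}
Let the components of $f:\C^m\to\C^n$ be polynomials in the $z_j$ and $\bar z_j$
with real coefficients. There are a based linkage $\LL$ with inputs and outputs,
a group $G=\{\pm1\}^K$, and continuous maps $\Phi_\sigma:D\to\M(\LL)$,
$\sigma\in G$, such that:
\begin{enumerate}
\item[\rm(a)] Every point of $\M(\LL)$ has the form $\Phi_\sigma(z)$, and
$p(\Phi_\sigma(z))=z$, $q(\Phi_\sigma(z))=f(z)$.
\item[\rm(b)] The $\Phi_\sigma$ are Nash on $\Int D$, and for $z\in\Int D$ the
$2^K$ points $\Phi_\sigma(z)$ are distinct.
\item[\rm(c)] $G$ acts on $\M(\LL)$ by linear automorphisms, with
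$g\,\Phi_\sigma=\Phi_{g\sigma}$.
\end{enumerate}
\end{thm}

\begin{proof}
{\bf Step 1. The linkage.} Take a program $y_0,\dots,y_N$ for $f$ from Lemma
\ref{alg}, with $\delta\le1$. Thus $0<|y_k|<2$ on $D$. We use a grid with the
directions and lengths
$$
I=\{0,1^+,1^-,\dots,N^+,N^-\},\qquad r_0=1,\qquad r_{k^+}=r_{k^-}=r_k:=k+2 .
$$
Let $e_0,e_k^\pm$ be the standard basis of $\R^I$. To a real linear combination
$h=\sum\lambda_ky_k$, regarded as a formal expression, assign the point
$$
[h]=\lambda_0e_0+\sum_{k=1}^N\lambda_k\,\frac{e_k^++e_k^-}2\ \in\R^I .
$$
We apply this to the $y_k$, to the expressions defining the $s_k$, to
$\pm2c=\pm2c\,y_0$, to $z_j=(y_j-y_0)/\eps$, and to one expression for each
$f_i$. Choose $X$ so large that all these points are vertices of the grid. Put
$$
v_1=0,\qquad v_2=e_0,\qquad P_j=[z_j],\qquad Q_i=[f_i].
$$
The linkage $\LL$ is the grid together with:
\begin{enumerate}
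\item[(i)] for $1\le j\le m$, an elbow of length $3c/2$ between $[2c]$ and $P_j$,
and another between $[-2c]$ and $P_j$;
\item[(ii)] for $m<k\le N$, an elbow of length $1$ between $v_1$ and $[y_k]$;
\item[(iii)] for $m<k\le N$, edges of length $\sqrt{r_k^2-1}$ from $[s_k]$ to
$e_k^+$ and to $e_k^-$.
\end{enumerate}

{\bf Step 2. Every realization follows the program.} Let $\phi\in\M(\LL)$ and
$z=p(\phi)$. The elbows (i) force $z\in D$. Put $u_k^\pm=\phi(e_k^\pm)$ and
$\eta_k=\frac12(u_k^++u_k^-)$. By Lemma \ref{grid}, $|u_k^\pm|=r_k$ and
\begin{equation}
\label{lin}
\phi([h])=\lambda_0+\sum_{k=1}^N\lambda_k\eta_k
\qquad\text{for } h=\sum_{k=0}^N\lambda_ky_k .
\end{equation}
We claim that $\eta_k=y_k(z)$ for $1\le k\le N$. For $k\le m$ this is
(\ref{lin}) with $h=z_k$. Let $k>m$. By induction and (\ref{lin}),
$\phi([s_k])=s_k(z)\ne0$. The elbow (ii) gives $|\eta_k|\le2<r_k$, so
$u_k^+\ne u_k^-$. By the edges (iii) and Lemma \ref{inv},
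$2\eta_k=s_k(z)+s_k(z)^*=2y_k(z)$. This proves the claim.

It follows that
\begin{equation}
\label{choice1}
u_k^+\in E_{r_k}(0,2y_k(z)),\qquad u_k^-=2y_k(z)-u_k^+\qquad(1\le k\le N),
\end{equation}
and that the elbows (i) and (ii) lie in the respective sets
\begin{equation}
\label{choice2}
E_{3c/2}(\pm2c,z_j)\quad(1\le j\le m),\qquad E_1(0,y_k(z))\quad(m<k\le N).
\end{equation}
By Lemma \ref{grid}, these data determine $\phi$.

\smallskip
{\bf Step 3. Every choice gives a realization.} Let $z\in D$. Each of the
$K=2N+m$ sets $E_\rho(a,b)$ in (\ref{choice1}) and (\ref{choice2}) has
$0<|a-b|\le2\rho$, with strict inequality if $z\in\Int D$. Given
$\sigma\in\{\pm1\}^K$, select a point from each set by using the corresponding
sign in (\ref{elbow}), and define $u_k^-$ by (\ref{choice1}). Then
$|u_k^\pm|=r_k$, so these vectors and $u_0=1$ define a realization of the grid.
By (\ref{lin}) it puts each vertex $[h]$ at $h(z)$. In particular, the inputs are
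at $z$, the outputs are at $f(z)$, and the elbows fit. Since $|y_k(z)|<r_k$, we
have $u_k^+\ne u_k^-$, and Lemma \ref{inv} shows that the edges (iii) have the
right lengths. Call this realization $\Phi_\sigma(z)$. Step 2 now gives (a), and
formula (\ref{elbow}) gives continuity and (b).

\smallskip
{\bf Step 4. Symmetries.} Exchanging the coordinates $k^+$ and $k^-$ is an
automorphism of $\LL$ which fixes $v_1$, $v_2$, all the vertices $[h]$ and all
elbows. On $\M(\LL)$ it exchanges $u_k^+$ and $u_k^-$. For an elbow $w$ between
$v$ and $v'$, replacing $\phi(w)$ by $\phi(v)+\phi(v')-\phi(w)$ also preserves
$\M(\LL)$. These $K$ linear involutions commute, and each changes exactly one
sign of $\sigma$. This proves (c).
\end{proof}

\begin{cor}
\label{cover}
Let $Y\subset D$. If $Y$ is compact and $Y\cap\Int D$ is dense in $Y$, then
$p:p^{-1}(Y)\to Y$ satisfies the conditions for a regular branched covering with
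group $G$. If $Y\subset\Int D$, then $p$ is an analytically trivial polynomial
covering over $Y$, with sheets $\Phi_\sigma(Y)$.
\end{cor}

\begin{proof}
By (a) and (c), $p^{-1}(Y)=\bigcup_\sigma\Phi_\sigma(Y)$, and the fibers of $p$
are the $G$-orbits. In the first case $p^{-1}(Y)/G\to Y$ is a continuous
bijection from a compact space, hence a homeomorphism. By (b) the action is free
on the open set $p^{-1}(Y\cap\Int D)$, which is dense because the $\Phi_\sigma$
are continuous. In the second case the sheets are disjoint by (b). Each is
closed in $p^{-1}(Y)$, being given by the equation $\phi=\Phi_\sigma(p(\phi))$.
So each is also open.
\end{proof}

\section{Passage to real inputs and complex coefficients}
\label{real}

We now prove Theorem A. Choose $c>1$ so that $|z_j|<c$ on $B$ for all $j$.

\medskip
{\bf Case I: $\A=\C$, real coefficients.} Use Theorem \ref{main}, and apply
Corollary \ref{cover} to $Y=D$ and to $Y=B$.

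\medskip
{\bf Case II: $\A=\R$.} Apply Theorem \ref{main} to the map
$z\mapsto(f(z),\bar z_1,\dots,\bar z_m)$ on $\C^m$, and glue the output
$\bar z_j$ to the input $P_j$ for each $j$. This imposes the equations
$z_j=\bar z_j$, so the new moduli space is $p^{-1}([-c,c]^m)$. Apply Corollary
\ref{cover} to $Y=[-c,c]^m$ and to $Y=B$.

\medskip
{\bf Case III: $\A=\C$, complex coefficients.} Write $f=g+ih$, where $g$ and $h$
have real coefficients. Apply Theorem \ref{main} to $g(z)+z_{m+1}h(z)$, and pin
$v_1,v_2,P_{m+1}$ at $Z=(0,1,i)$. Then
$C(\LL,Z)=p^{-1}(\Lambda^m\times\{i\})$. As $i\in\Int\Lambda$, Corollary
\ref{cover} applies to $Y=\Lambda^m\times\{i\}$ and to $Y=B\times\{i\}$. If real
inputs are wanted, glue as in Case II as well. \qed

\medskip
Note that Cases I and III allow $f$ to depend on $\bar z$ as well as on $z$.

\section{Realization of algebraic sets, manifolds and curves}

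\begin{proof}[Proof of Theorem B]
If $S$ is empty, take a triangle with sides $1,1,3$. Otherwise write
$S=f^{-1}(0)$ for a real polynomial map $f$, and choose $c>1$ with
$S\subset(-c,c)^m$. In the linkage of Case II, glue the outputs of $f$ to $v_1$.
The moduli space becomes $p^{-1}(S)$. By Corollary \ref{cover}, this is the
disjoint union of the open and closed sets $\Phi_\sigma(S)$. The maps $p$ and
$\Phi_\sigma$ are mutually inverse Nash maps between $\Phi_\sigma(S)$ and $S$.
\end{proof}

\begin{proof}[Proof of Corollary C]
By the Nash--Tognoli theorem (\cite{T}, \cite[Chapter 14]{BCR}), every smooth
compact manifold without boundary is diffeomorphic to a nonsingular real
algebraic set $S$. For this $S$, the maps $\Phi_\sigma|S$ of the preceding proof
are smooth embeddings.
\end{proof}

The next statement contains Theorems B$'$ and E of \cite{KM}, in which $S$ is a
complex algebraic set and a real plane curve, respectively.

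\begin{thm}
\label{draw}
Let $S\subset\C^m$ be a real algebraic set and $U$ a bounded open subset of $S$.
There is a marked linkage whose input map takes values in $S$ and is an
analytically trivial polynomial covering over $U$.
\end{thm}

\begin{proof}
We may assume that $U$ is nonempty. Write $S=f^{-1}(0)$ with $f$ polynomial in
$z$ and $\bar z$. Take the linkage of Case III for a ball containing $U$, and
glue its outputs to $v_1$. The remaining realizations are those over
$S\cap\Lambda^m$, and Corollary \ref{cover} applies to $Y=U\times\{i\}$.
\end{proof}

\section{The scheme structure}
\label{schemes}

In \cite[\S3]{KM} a space of realizations is regarded as a scheme. Its equations
are the quadratic equations of the edges, the equations of the pins, and the
linear equations which place a joint at a given point of a straight bar. For us
the last ones say that $\phi$ is affine on every line of the grid. Call the
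resulting scheme $\mathfrak M$. The following lemma supplies the two additional
properties required of a functional linkage in \cite[\S3.3]{KM}.

\begin{lem}
If $\delta$ is small enough, then in each case of \S\ref{real} the group $G$ acts
by automorphisms of $\mathfrak M$, and $p:\mathfrak M\to\A^m$ is a local
isomorphism of real-analytic spaces at all points over the interior of its
image.
\end{lem}

\begin{proof}
First consider the linkage of Theorem \ref{main}. The involutions of Step 4
permute the equations of $\mathfrak M$, which proves the first assertion.

If $y_k=1$ for all $k$, then $u_0$ and the $u_k^\pm$ are the numbers $1$ and
$1\pm i\sqrt{r_k^2-1}$, and no two of these are parallel. Since $N$ does not
depend on $\delta$, formula (\ref{elbow}) shows that for small $\delta$ no two of
the vectors $u_\alpha$ are parallel in any realization.

Let $\phi=\Phi_\sigma(z)$ with $z\in\Int D$. A Zariski tangent vector $\xi$ at
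$\phi$ is a complex function on the vertices which vanishes at $v_1,v_2$, is
affine on grid lines, and satisfies $\xi(v)-\xi(w)\perp\phi(v)-\phi(w)$ for each
edge $[vw]$. Suppose that $\xi$ vanishes at the inputs. We show that $\xi=0$.

For $\alpha\ne\beta$, the mixed difference
$\partial_\alpha\partial_\beta\xi=\partial_\beta\partial_\alpha\xi$ is orthogonal
to both $u_\alpha$ and $u_\beta$, so it is zero. Hence
$\xi(a)=\sum a_\alpha\xi_\alpha$ on the grid, with $\xi_\alpha\perp u_\alpha$ and
$\xi_0=0$. For $k\le m$, the equation $\xi(P_k)=0$ gives $\xi_k^+=-\xi_k^-$. This
vector is orthogonal to both $u_k^+$ and $u_k^-$, so it is zero. For $k>m$,
induction gives $\xi([s_k])=0$. Then $\xi_k^\pm$ is orthogonal to $u_k^\pm$ and
to $u_k^\pm-s_k(z)$. It vanishes because $u_k^\pm$ lies off the line
$\R\,y_k(z)=\R\,s_k(z)$. Finally, the two edges of each elbow are not parallel,
so $\xi$ vanishes at the elbows too.

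The homomorphism $p^*$ of analytic local rings is thus onto on cotangent spaces,
and hence onto. It is also injective, since a germ in its kernel vanishes at
$p(\Phi_\sigma(z'))=z'$ for all $z'$ near $z$. So $p$ is a local isomorphism
at $\phi$.

The gluing and pinning of Cases II and III add $G$-invariant equations. In the
local coordinates given by $p$ they read $z_j=\bar z_j$ and $z_{m+1}=i$, and so
they cut out $\A^m$ with its reduced structure.
\end{proof}

\section{A brief history of the ingredients}
\label{hist}

Kempe \cite{Kempe} drew plane curves by expanding a polynomial as a
trigonometric sum and building mechanisms which add angles and translate
vectors. His linkages have unintended realizations. Corrected versions are due
to Abbott \cite{Abbott} and Power \cite{Power}, and a noncrossing version to
Abel et al.\ \cite{Abel}. These papers are concerned with the sets traced by
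vertices and with rigidity, rather than with the regular coverings of
Theorem~A. Thurston stated a form of Corollary C in lectures, and Jordan and
Steiner \cite{JS} realized compact algebraic sets, up to homeomorphism, as unions
of components of configuration spaces. The theorems proved here are those of
Kapovich and Millson \cite{KM}. King \cite{King} reorganized their proof and
stated it for polynomials in $z$ and $\bar z$. Kourganoff \cite{Kou} carried the
method over to other geometries.

Several of our ingredients are old. The grid extends to many directions the
rigidified parallelogram of \cite[\S3.1]{KM}. The easy half of Lemma \ref{grid},
that a Cartesian product of graphs is realized by a Minkowski sum, is familiar
for unit distance graphs \cite{HP}. Lemma \ref{inv} is the identity behind the
inversor of Peaucellier and Lipkin, and our elbow (ii) does the job of the
``hook'' of \cite[\S6.4]{KM}. Confining a vertex to a disk by an elbow is
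standard; see for instance \cite{Power}. Squaring by three inversions is a case
of Hua's identity, and its use for linkages, followed by polarization, is due to
Kapovich and Millson \cite[\S6.5]{KM}. So is the deduction of Theorem B from
Theorem A by gluing. Our formula for conjugation is a form of the classical fact
that $x\mapsto1-1/x$ has order three. A reduction of real polynomial equations
to additions and inversions of numbers in a fixed interval around $1$ appears in
the work of Abrahamsen, Adamaszek and Miltzow \cite{AAM}.

What we have not found in earlier work is the use of one grid to carry the
entire computation, the replacement of straight-line motion by conjugation
through inversions, and the resulting parametrization of the whole moduli space
in Theorem \ref{main}.

\begin{thebibliography}{AAM}

\bibitem[Ab]{Abbott} T.~G.~Abbott, {\em Generalizations of Kempe's universality
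theorem}, Master's thesis, MIT, 2008.

\bibitem[AD+]{Abel} Z.~Abel, E.~D.~Demaine, M.~L.~Demaine, S.~Eisenstat,
J.~Lynch, T.~B.~Schardl, {\em Who needs crossings?: Noncrossing linkages are
universal, and deciding (global) rigidity is hard}, arXiv:2510.17737.

\bibitem[AAM]{AAM} M.~Abrahamsen, A.~Adamaszek, T.~Miltzow, {\em The art gallery
problem is $\exists\R$-complete}, J.\ ACM {\bf 69} (2022).

\bibitem[BCR]{BCR} J.~Bochnak, M.~Coste, M.-F.~Roy, {\em Real algebraic
geometry}, Springer, 1998.

\bibitem[HP]{HP} B.~Horvat, T.~Pisanski, {\em Products of unit distance graphs},
Discrete Math.\ {\bf 310} (2010), 1783--1792.

\bibitem[JS]{JS} D.~Jordan, M.~Steiner, {\em Configuration spaces of mechanical
linkages}, Discrete Comput.\ Geom.\ {\bf 22} (1999), 297--315.

\bibitem[KM]{KM} M.~Kapovich, J.~J.~Millson, {\em Universality theorems for
configuration spaces of planar linkages}, arXiv:math/9803150 (1998); Topology
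{\bf 41} (2002), 1051--1107. Section numbers and letters refer to the 1998
version.

\bibitem[Ke]{Kempe} A.~B.~Kempe, {\em On a general method of describing plane
curves of the $n$th degree by linkwork}, Proc.\ London Math.\ Soc.\ {\bf 7}
(1876), 213--216.

\bibitem[Ki]{King} H.~C.~King, {\em Planar linkages and algebraic sets}, Turkish
J.\ Math.\ {\bf 23} (1999), 33--56; arXiv:math/9807023.

\bibitem[Ko]{Kou} M.~Kourganoff, {\em Universality theorems for linkages in
homogeneous surfaces}, Geom.\ Dedicata {\bf 185} (2016), 35--85.

\bibitem[P]{Power} S.~C.~Power, {\em Elementary proofs of Kempe universality},
arXiv:1511.09002.

\bibitem[T]{T} A.~Tognoli, {\em Su una congettura di Nash}, Ann.\ Scuola Norm.\
Sup.\ Pisa {\bf 27} (1973), 167--185.

\end{thebibliography}

\end{document}
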